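\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\BMO}{{\rm BMO}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title[Maximal regularity in BMO via Hardy's inequality]
{Global-in-time maximal regularity for the heat equation in BMO via Hardy's inequality, and an application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of the theorem of Duong, Li, Wu and Yan on global-in-time maximal regularity in $\BMO$ for $\partial_tu-\Delta u=f$, $u(\cdot,0)=0$. We measure mean oscillation against a Gaussian and expand in Hermite polynomials. On each coefficient the theorem becomes Hardy's inequality on a half-line, whose constant supplies the gain of two derivatives. No near--far splitting, singular integral estimate or $L^2$ maximal regularity theorem is used.

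As an application, we deduce their theorem for Schr\"odinger operators $-\Delta+V$ with $V\in{\rm RH}_q$, $q>n/2$, from the case of the heat equation and a size bound for the Green function.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A parabolic equation $\partial_tu+Au=f$ has maximal regularity when each term on the left is as regular as the force $f$. Such estimates are the linear input of many fixed point arguments for nonlinear equations; see \cite{PS}. An abstract theory is available in Hilbert spaces, by de Simon \cite{dS}, and in UMD spaces, by Weis \cite{W}. It does not cover the non-reflexive space $\BMO$.

This article concerns the Cauchy problem
\begin{equation}\label{eq:heat}
\begin{cases}
\partial_tu-\Delta u=f &\text{in }\R^n\times\R_+,\\
u(\cdot,0)=0 &\text{in }\R^n.
\end{cases}
\end{equation}
Ogawa and Shimizu \cite{OS} proved maximal regularity for \eqref{eq:heat} in a $\BMO$ seminorm which, on a ball $B=B(x_B,r_B)$, involves only the times $t<r_B^2$. Duong, Li, Wu and Yan \cite{DLWY} obtained the estimate with all times included. Write $f(t)=f(\cdot,t)$, and let $g_B$ be the mean of $g$ on $B$. Their space $\mathbb L^2(\R_+;\BMO)$ consists of the real measurable functions with
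$$
\|f\|_*^2:=\sup_B\ r_B^{-n}\int_0^\infty\!\!\int_B|f(x,t)-f(t)_B|^2\,dx\,dt<\infty .
$$
The Duhamel operator and the two regularity operators are
\begin{gather*}
\cU_\Delta f(t)=\int_0^te^{(t-\tau)\Delta}f(\tau)\,d\tau,\\
\cM_\Delta f(t)=\int_0^t\partial_te^{(t-\tau)\Delta}f(\tau)\,d\tau,\qquad
\cT_\Delta f(t)=\int_0^t\nabla e^{(t-\tau)\Delta}f(\tau)\,d\tau .
\end{gather*}

We use the following conventions. Local integrability in $(x,t)$ refers to $\R^n\times[0,\infty)$. Functions of $t$ alone are the constants of the theory: they have seminorm zero, and the integrands of $\cM_\Delta$ and $\cT_\Delta$ vanish on them. Subtracting one makes $f$ locally integrable (see \eqref{eq:growth}), and we always take such a representative. The last two integrals converge as distributions, so that $\cM_\Delta f=\Delta\,\cU_\Delta f$ and $\cT_\Delta f=\nabla\cU_\Delta f$. A \emph{solution} satisfies the equation in distributions, has $\partial_tu$ locally integrable, and vanishes initially in the sense that $u(t)=\int_0^t\partial_\tau u\,d\tau$.

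The main result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.1]{DLWY}}]\label{thm:heat}
There is $C=C(n)$ such that all $f\in\mathbb L^2(\R_+;\BMO)$ satisfy
\begin{equation}\label{eq:main}
\|\cM_\Delta f\|_*+\|t^{-1/2}\cT_\Delta f\|_*\le C\|f\|_* .
\end{equation}
Moreover, $u=\cU_\Delta f$ is the only solution of \eqref{eq:heat} with $\partial_tu,\Delta u\in\mathbb L^2(\R_+;\BMO)$, and
\begin{equation}\label{eq:main-u}
\|\partial_tu\|_*+\|\nabla^2u\|_*+\|t^{-1/2}\nabla u\|_*\le C\|f\|_* .
\end{equation}
A different representative of $f$ changes $u$ only by a function of $t$.
\end{theorem}

The proof in \cite{DLWY} splits $f$ into a near and a far part, and then splits the time integrals. The pieces are handled with de Simon's theorem, a square function estimate, Poincar\'e's inequality and Schur's lemma. The most economical earlier argument that we know is in the recent work of Huo, Lee, Wen and Wu \cite{HLWW} on the Dunkl heat equation, which includes \eqref{eq:heat}. They view $f$ as a $\BMO$ function with values in $L^2(\R_+)$ and apply a Hilbert-valued Calder\'on--Zygmund estimate to truncated operators. Even for the ordinary Laplacian, that route uses an $L^2$ theorem, a smoothness estimate for an operator-valued kernel, the near--far splitting, the logarithmic growth of averages over dyadic balls, and removal of the truncation.

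The proof below has none of these steps. By Parseval's identity for Hermite polynomials, the variance of $g$ against the heat kernel at time $s$, centered at $z$, equals
$$
\sum_{k\ge1}\frac{(2s)^k}{k!}\,|\nabla^ke^{s\Delta}g(z)|^2 .
$$
Passing from $u$ to $\nabla^2u$ shifts the index by two, which costs a factor of order $k^2$ because of the factorial. On the other hand, Duhamel's formula bounds each coefficient of $u$ by the integral over $(s,\infty)$ of the same coefficient of $f$. Hardy's inequality for that integral gains a factor of order $k^{-2}$, and the two factors cancel.

The ingredients are classical. Describing $\BMO$ by variances goes back to Garsia (see \cite[Chapter VI]{Ga}). It was developed for semigroups and their multipliers by Junge and Mei \cite{JM}; see also the recent preprint \cite{Mei}. For expansions of Gaussian variances in derivatives, see \cite{HK}. Composing with the semigroup to produce an integral over $(s,\infty)$ is Stein's device for multipliers of Laplace transform type \cite{St}. The factor $t^{-1/2}$ is absorbed by the Cauchy--Schwarz inequality as in \cite{DLWY}, and the time norm is taken first as in \cite{HLWW}. Our contribution is to use Stein's device at all orders $k$ at once, keeping track of the constant.

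As an application, we treat the Schr\"odinger operator $\cL=-\Delta+V$ on $\R^n$, $n\ge3$. Here $V\ge0$, $V\not\equiv0$, and $V\in{\rm RH}_q$ for some $q>n/2$. The last condition means that $V\in L^q_{\rm loc}$ and $((V^q)_B)^{1/q}\le CV_B$ for all balls $B$. Shen's critical radius \cite{Shen} is
$$
\rho(x)=\sup\Big\{r>0:\ r^{2-n}\int_{B(x,r)}V\le1\Big\}.
$$
The space $\mathbb L^2(\R_+;\BMO_\cL)$ of \cite{DLWY}, modeled on the space $\BMO_\cL$ of \cite{DGMTZ}, is normed by
\begin{align*}
\|f\|_{*,\cL}^2:=\max\Big\{&\sup_{r_B<\rho(x_B)}r_B^{-n}\int_0^\infty\!\!\int_B|f(x,t)-f(t)_B|^2\,dx\,dt,\\
&\sup_{r_B\ge\rho(x_B)}r_B^{-n}\int_0^\infty\!\!\int_B|f(x,t)|^2\,dx\,dt\Big\}.
\end{align*}
Define $\cU_\cL$ and $\cM_\cL$ as above, with $e^{-t\cL}$ in place of $e^{t\Delta}$. For a solution of
\begin{equation}\label{eq:schr}
\partial_tu+\cL u=f\quad\text{in }\R^n\times\R_+,\qquad u(\cdot,0)=0,
\end{equation}
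we also require $Vu$ to be locally integrable, so that $\cL u$ is a distribution.

\begin{theorem}[{\cite[Theorem 1.2]{DLWY}}]\label{thm:schr}
Let $V$ be as above. There is $C$ such that all $f\in\mathbb L^2(\R_+;\BMO_\cL)$ satisfy
$$
\|\cM_\cL f\|_{*,\cL}\le C\|f\|_{*,\cL}.
$$
Moreover, $u=\cU_\cL f$ is the only solution of \eqref{eq:schr} with $\partial_tu,\cL u\in\mathbb L^2(\R_+;\BMO_\cL)$, and $\|\partial_tu\|_{*,\cL}\le C\|f\|_{*,\cL}$.
\end{theorem}

In \cite{DLWY} this theorem needs local Carleson estimates and a second, longer decomposition, based on bounds for time derivatives and H\"older differences of the kernel of $e^{-t\cL}$. Here it is a consequence of Theorem \ref{thm:heat}. We compare $\cL$ with $-\Delta$ at the scale $\rho$, as is customary since \cite{Shen,DZ}. After the time norm is taken, the error is controlled by the size of the Green function of $\cL$, so no kernel regularity is needed.

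The article is arranged as follows. Section \ref{sec:heat} proves Theorem \ref{thm:heat}, and Section \ref{sec:schr} deduces Theorem \ref{thm:schr}. No result of \cite{DLWY} or \cite{HLWW} is used. Throughout, $\|\cdot\|_{L^2_t}$ is the norm of $L^2(\R_+,dt)$. Implicit constants depend only on $n$, and in Section \ref{sec:schr} also on $q$ and the reverse H\"older constant.

\section{Global-in-time maximal regularity in BMO: the Hermite expansion}\label{sec:heat}

We prepare the proof of Theorem \ref{thm:heat} with two lemmas on Gaussian variances. Let $h_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$, and let $|\nabla^kg|^2=\sum_{i_1,\dots,i_k}|\partial_{i_1}\cdots\partial_{i_k}g|^2$. For a tempered distribution $g$, put
$$
\Var_{z,s}(g)=\int_{\R^n}|g(x)-e^{s\Delta}g(z)|^2\,h_s(x-z)\,dx
$$
if $g\in L^2(h_s(x-z)\,dx)$, and $\Var_{z,s}(g)=\infty$ otherwise. For vectors and matrices we sum over the components.

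\begin{lemma}\label{lem:hermite}
For every tempered distribution $g$, every $z\in\R^n$ and every $s>0$,
\begin{equation}\label{eq:parseval}
\Var_{z,s}(g)=\sum_{k\ge1}\frac{(2s)^k}{k!}\,|\nabla^ke^{s\Delta}g(z)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(x)=h_s(x-z)$. The orthonormal Hermite polynomials $H_\alpha$ for $\gamma\,dx$ are given by Rodrigues' formula $H_\alpha\gamma=(2s)^{|\alpha|/2}(\alpha!)^{-1/2}(-\partial)^\alpha\gamma$. The Hermite functions $H_\alpha\sqrt\gamma$ form an orthonormal basis of $L^2(\R^n)$ and span a dense subspace of the Schwartz class \cite[Appendix to V.3]{RS}. Hence $g\sqrt\gamma\in L^2(\R^n)$ if and only if the coefficients
$$
\langle g\sqrt\gamma,H_\alpha\sqrt\gamma\rangle=(2s)^{|\alpha|/2}(\alpha!)^{-1/2}\,\partial^\alpha e^{s\Delta}g(z)
$$
are square summable. Since $|\nabla^kv|^2=\sum_{|\alpha|=k}\frac{k!}{\alpha!}|\partial^\alpha v|^2$, formula \eqref{eq:parseval} is Parseval's identity with the term $\alpha=0$ removed.
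\end{proof}

To compare Gaussians with balls, we use the identity
\begin{equation}\label{eq:double}
\int\Big|g-\int g\,d\mu\Big|^2d\mu=\frac12\iint|g(x)-g(y)|^2\,d\mu(x)\,d\mu(y),
\end{equation}
valid for any probability measure $\mu$. Applied to normalized Lebesgue measure on $B$, it gives
\begin{equation}\label{eq:pairs}
\int_0^\infty\!\!\iint_{B\times B}|f(x,t)-f(y,t)|^2\,dx\,dy\,dt\lesssim r_B^{2n}\|f\|_*^2 .
\end{equation}
Take $B=B(0,R)$ with $R\ge1$, and restrict $y$ to $B(0,1)$. Jensen's inequality yields
\begin{equation}\label{eq:growth}
\int_0^\infty\!\!\int_{B(0,R)}|f(x,t)-f(t)_{B(0,1)}|^2\,dx\,dt\lesssim R^{2n}\|f\|_*^2 .
\end{equation}
So a locally integrable $f$ with $\|f\|_*<\infty$ lies in $L^1((0,T);E)$ for all $T<\infty$, where $E=L^2((1+|x|)^{-2n-1}dx)$. Translation by $y$ has norm at most $(1+|y|)^{n+1/2}$ on $E$, so $e^{t\Delta}$ is bounded on $E$ uniformly for $t\le T$. Thus $\cU_\Delta f$ is a locally bounded $E$-valued function of $t\geq0$. In particular, its values are tempered distributions.

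\begin{lemma}\label{lem:compare}
If $B=B(z,r)$ and $r^2\le s\le2r^2$, then
\begin{equation}\label{eq:lower}
\int_B|g-g_B|^2\le\int_B|g-e^{s\Delta}g(z)|^2\lesssim r^n\Var_{z,s}(g)
\end{equation}
whenever the variance is finite. In the other direction, for all $z\in\R^n$ and $s>0$,
\begin{equation}\label{eq:upper}
\int_0^\infty\Var_{z,s}(f(t))\,dt\lesssim\|f\|_*^2 .
\end{equation}
\end{lemma}

\begin{proof}
The mean minimizes the quadratic deviation, and $h_s(x-z)\gtrsim r^{-n}$ on $B$ when $r^2\le s\le2r^2$. This gives \eqref{eq:lower}. Next, with $B_\lambda=B(z,2\sqrt{s\lambda})$,
$$
h_s(x-z)h_s(y-z)\le s^{-n}e^{-\max\{|x-z|,|y-z|\}^2/4s}
=s^{-n}\int_0^\infty\mathbf 1_{B_\lambda\times B_\lambda}(x,y)\,e^{-\lambda}\,d\lambda .
$$
By \eqref{eq:double} and \eqref{eq:pairs}, the left side of \eqref{eq:upper} is therefore at most $C\|f\|_*^2\int_0^\infty\lambda^ne^{-\lambda}\,d\lambda$.
\end{proof}

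\begin{proof}[Proof of Theorem \ref{thm:heat}]
Let $u=\cU_\Delta f$ and fix $B=B(z,r)$. We average the variances over all scales above $r$, setting
\begin{equation}\label{eq:norm}
\begin{aligned}
[F]_B^2:={}&r\int_{r^2}^\infty\!\int_0^\infty\Var_{z,s}(F(t))\,dt\,\frac{ds}{s^{3/2}}\\
={}&r\sum_{k\ge1}\frac{2^k}{k!}\int_{r^2}^\infty s^{k-3/2}\,\big\|\nabla^ke^{s\Delta}F(t)(z)\big\|_{L^2_t}^2\,ds .
\end{aligned}
\end{equation}
The second line is Lemma \ref{lem:hermite}. For the force itself, write
$$
\phi_k(s)=\big\|\nabla^ke^{s\Delta}f(t)(z)\big\|_{L^2_t},\qquad
I_k=r\,\frac{2^k}{k!}\int_{r^2}^\infty s^{k-3/2}\phi_k(s)^2\,ds .
$$
Since $r\int_{r^2}^\infty s^{-3/2}ds=2$, estimate \eqref{eq:upper} gives $\sum_{k\ge1}I_k=[f]_B^2\lesssim\|f\|_*^2$.

\smallskip
\noindent{\it Step I. One coefficient.} By the semigroup law,
$$
\nabla^ke^{s\Delta}u(t)(z)=\int_0^t\nabla^ke^{(s+\tau)\Delta}f(t-\tau)(z)\,d\tau .
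$$
Minkowski's inequality and the Cauchy--Schwarz inequality in $\tau$ give, respectively,
\begin{equation}\label{eq:coeff}
\big\|\nabla^ke^{s\Delta}u(t)(z)\big\|_{L^2_t}\le\int_s^\infty\phi_k,\qquad
\big\|t^{-1/2}\nabla^ke^{s\Delta}u(t)(z)\big\|_{L^2_t}^2\le\int_s^\infty\phi_k^2 .
\end{equation}

\smallskip
\noindent{\it Step II. Summation.} For $a>0$ and $\phi\ge0$ we have
\begin{align}
\int_{r^2}^\infty s^{a-1}\Big(\int_s^\infty\phi\Big)^2ds&\le\frac4{a^2}\int_{r^2}^\infty s^{a+1}\phi(s)^2\,ds,\label{eq:hardy}\\
\int_{r^2}^\infty s^{a-1}\Big(\int_s^\infty\phi^2\Big)\,ds&\le\frac1a\int_{r^2}^\infty s^{a}\phi(s)^2\,ds.\label{eq:tonelli}
\end{align}
The second is Tonelli's theorem. The first is Hardy's inequality: write $\int_s^\infty\phi=\int_1^\infty s\phi(\lambda s)\,d\lambda$, apply Minkowski's inequality, and use $\int_1^\infty\lambda^{-1-a/2}d\lambda=2/a$.

Insert \eqref{eq:coeff} into \eqref{eq:norm}, and apply \eqref{eq:hardy} and \eqref{eq:tonelli} with $a=k-\frac12$. We obtain
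\begin{equation}\label{eq:hessian}
\begin{aligned}
[\nabla^2u]_B^2&\le r\sum_{k\ge1}\frac{2^k}{k!}\int_{r^2}^\infty s^{k-3/2}\Big(\int_s^\infty\phi_{k+2}\Big)^2ds\\
&\le\sum_{k\ge1}\frac{(k+1)(k+2)}{(k-\frac12)^2}\,I_{k+2}\le24\,[f]_B^2
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:gradient}
\begin{aligned}
[t^{-1/2}\nabla u]_B^2&\le r\sum_{k\ge1}\frac{2^k}{k!}\int_{r^2}^\infty s^{k-3/2}\Big(\int_s^\infty\phi_{k+1}^2\Big)\,ds\\
&\le\sum_{k\ge1}\frac{k+1}{2k-1}\,I_{k+1}\le2\,[f]_B^2 .
\end{aligned}
\end{equation}
In particular, the distributions $\nabla u(t)$ and $\nabla^2u(t)$ are functions for almost every $t$. Their Hermite series provide versions that are measurable in $(x,t)$. Keep only the scales $r^2\le s\le2r^2$ on the left of \eqref{eq:hessian} and \eqref{eq:gradient}, use \eqref{eq:lower}, and take the supremum over $B$. This gives
$$
\|\nabla^2u\|_*+\|t^{-1/2}\nabla u\|_*\lesssim\|f\|_*,
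$$
which contains \eqref{eq:main}.

\smallskip
\noindent{\it Step III. The Cauchy problem.} For a Schwartz function $\varphi$, Duhamel's formula and Fubini's theorem give
$$
\langle u(t),\varphi\rangle=\int_0^t\langle f(\tau)+\Delta u(\tau),\varphi\rangle\,d\tau .
$$
By \eqref{eq:growth}, $\Delta u$ is locally integrable up to a function of $t$. That function is locally integrable too, since $\langle\Delta u(t),\varphi\rangle$ is locally bounded. Hence $u$ is a solution, and $\partial_tu=f+\Delta u$ completes \eqref{eq:main-u}. Adding $c(t)$ to $f$ adds $\int_0^tc$ to $u$.

If $w$ is the difference of two solutions in the stated class, then $\partial_tw\in L^1((0,T);E)$ for all $T$, by \eqref{eq:growth}. We may therefore differentiate $\langle w(\tau),e^{(t-\tau)\Delta}\varphi\rangle$ in $\tau$, which gives
\begin{equation}\label{eq:unique}
\langle w(t),\varphi\rangle=\int_0^t\big\langle(\partial_\tau-\Delta)w(\tau),e^{(t-\tau)\Delta}\varphi\big\rangle\,d\tau .
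\end{equation}
The right side vanishes, so $w=0$.
\end{proof}

\begin{remark}
The estimates \eqref{eq:hessian} and \eqref{eq:gradient} hold for each ball separately, with constants independent of the dimension. They also show why the mean has to be subtracted. The mean is the term $k=0$, the only one for which $a=k-\frac12$ is not positive.
\end{remark}

\section{Maximal regularity in \texorpdfstring{$\BMO_\cL$}{BMO(L)}: reduction to the heat equation}\label{sec:schr}

We now deduce Theorem \ref{thm:schr}. Let $p_t(x,y)\ge0$ be the kernel of $e^{-t\cL}$, and let $\Gamma(x,y)=\int_0^\infty p_t(x,y)\,dt$ be the Green function of $\cL$. Minkowski's inequality gives
\begin{equation}\label{eq:green}
\|\cU_\cL F(x,\cdot)\|_{L^2_t}\le\big\|(\cU_\cL|F|)(x,\cdot)\big\|_{L^2_t}\le\int_{\R^n}\Gamma(x,y)\,\|F(y,\cdot)\|_{L^2_t}\,dy .
\end{equation}
The standard perturbation formula
$$
e^{t\Delta}-e^{-t\cL}=\int_0^te^{-(t-\tau)\cL}Ve^{\tau\Delta}\,d\tau=\int_0^te^{(t-\tau)\Delta}Ve^{-\tau\cL}\,d\tau
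$$
is an identity between nonnegative kernels. By Tonelli's theorem it implies
\begin{equation}\label{eq:perturb}
\cU_\Delta F-\cU_\cL F=\cU_\cL(V\cU_\Delta F)=\cU_\Delta(V\cU_\cL F)
\end{equation}
for $F\ge0$, and hence whenever $\cU_\Delta|F|<\infty$ almost everywhere.

We quote three facts about the potential.

\begin{lemma}[{Shen \cite[Section 1, Lemma 1.4 and Theorem 2.7]{Shen}}]\label{lem:shen}
We have $0<\rho<\infty$, and:
\begin{itemize}
\item[(i)] $\int_{2B}V\le C\int_BV$ for every ball $B$;
\item[(ii)] $\rho(x)\le C(\rho(z)+|x-z|)$ for all $x,z\in\R^n$;
\item[(iii)] $\Gamma(x,y)\le C_N|x-y|^{2-n}\big(1+|x-y|/\rho(x)\big)^{-N}$ for every $N>0$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:potential}
Let $Q=B(z,\rho(z))$, and let $\phi\ge0$ satisfy $\|\phi\|_{\BMO(\R^n)}+\phi_Q\le1$. Then
$$
\int_{\R^n}\Gamma(x,y)\big(\rho(z)^{-2}+V(y)\phi(y)\big)\,dy\lesssim1\qquad\text{for all }x\in Q.
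$$
\end{lemma}

\begin{proof}
Put $r=\rho(z)$ and $\psi=r^{-2}+V\phi$. Choose $n/2<p<q$ and define $\ell$ by $1/p=1/q+1/\ell$. Let $\|\cdot\|_{p,j}$ denote the $L^p$ norm for normalized Lebesgue measure on $2^jQ$.

The definition of $\rho$ gives $V_Q\lesssim r^{-2}$. By the reverse H\"older inequality and (i), $\|V\|_{q,j}\lesssim C^jr^{-2}$. The John--Nirenberg inequality \cite{JN} gives $\|\phi-\phi_{2^jQ}\|_{\ell,j}\lesssim1$, and trivially $|\phi_{2^jQ}-\phi_Q|\lesssim2^{jn}$. Hence, by H\"older's inequality, $\|\psi\|_{p,j}\lesssim2^{jM}r^{-2}$ for some fixed $M$.

For $x\in Q$, (ii) and (iii) give $\Gamma(x,y)\le C_N|x-y|^{2-n}\sum_{j\ge1}2^{-jN}\mathbf 1_{2^jQ}(y)$. Take $N=M+3$. Since $(n-2)p'<n$, another use of H\"older's inequality yields
\[
\int_{\R^n}\Gamma(x,y)\psi(y)\,dy\lesssim\sum_{j\ge1}2^{-jN}(2^jr)^2\|\psi\|_{p,j}\lesssim\sum_{j\ge1}2^{-j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schr}]
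Let $\|f\|_{*,\cL}\le1$. Then $f$ is locally integrable and $\|f\|_*\le1$. Put $u=\cU_\cL f$ and $v=\cU_\Delta f$.

\smallskip
\noindent{\it Step I. Comparison on a critical ball.} Fix $Q=B(z,r)$ with $r=\rho(z)$, and set
$$
c(t)=e^{r^2\Delta}\Delta v(t)(z),\qquad g=\partial_tv-c=f+(\Delta v-c).
$$
Then $c(0)=0$ and $c'(t)=\Delta e^{r^2\Delta}\partial_tv(t)(z)$. We have
\begin{equation}\label{eq:three}
\|g\|_*\lesssim1,\qquad\int_0^\infty\!\!\int_Q|g|^2\,dx\,dt\lesssim r^n,\qquad\|c'\|_{L^2_t}\lesssim r^{-2}.
\end{equation}
The first bound is Theorem \ref{thm:heat}. For the second, use the definition of $\|f\|_{*,\cL}$, and apply \eqref{eq:lower} and \eqref{eq:upper} to $\Delta v$ with $s=r^2$. For the third, apply \eqref{eq:upper} to $\partial_tv$ and keep the term $k=2$ of \eqref{eq:parseval}.

The function $\phi(y)=\|g(y,\cdot)\|_{L^2_t}$ satisfies $|\phi(x)-\phi(y)|\le\|g(x,\cdot)-g(y,\cdot)\|_{L^2_t}$. So \eqref{eq:pairs} and \eqref{eq:three} give $\|\phi\|_{\BMO(\R^n)}+\phi_Q\lesssim1$. By \eqref{eq:green} and Lemma \ref{lem:potential}, the function $b=\cU_\cL(c'-Vg)$ satisfies
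\begin{equation}\label{eq:bounded}
\|b(x,\cdot)\|_{L^2_t}\le\big\|\cU_\cL(|c'|+V|g|)(x,\cdot)\big\|_{L^2_t}\lesssim1,\qquad x\in Q .
\end{equation}

Write $JF(t)=\int_0^tF(\tau)\,d\tau$. We have $\cU_\Delta(f-c)=Jg$ and $c=Jc'$. Hence \eqref{eq:perturb}, with $F=f-c$, gives on $Q\times\R_+$
$$
u=\cU_\cL(f-c)+\cU_\cL c=Jg-\cU_\cL(VJg)+\cU_\cL Jc'=J(g+b).
$$
In the last step $J$ commutes with $\cU_\cL$ by Fubini's theorem, which \eqref{eq:bounded} justifies. Thus
\begin{equation}\label{eq:key}
\partial_tu=g+b\qquad\text{on }Q\times\R_+ .
\end{equation}
Since $z$ is arbitrary, $\partial_tu$ is locally integrable and $u=J\partial_tu$ on $\R^n\times\R_+$.

\smallskip
\noindent{\it Step II. Proof that $\|\partial_tu\|_{*,\cL}\lesssim1$.} Let $B$ be any ball.

\noindent{\it Case 1. $r_B<\rho(x_B)$.} Take $z=x_B$, so that $B\subset Q$. By \eqref{eq:three}, \eqref{eq:bounded} and \eqref{eq:key},
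$$
r_B^{-n}\int_0^\infty\!\!\int_B|\partial_tu-(\partial_tu)_B|^2\,dx\,dt\lesssim\|g\|_*^2+\sup_{x\in Q}\|b(x,\cdot)\|_{L^2_t}^2\lesssim1 .
$$

\noindent{\it Case 2. $r_B\ge\rho(x_B)$.} By Lemma \ref{lem:shen}(ii), $\rho\lesssim r_B$ on $B$. Vitali's covering lemma gives balls $Q_i=B(z_i,\rho(z_i))$, with $z_i\in B$, that cover $B$ and for which the balls $\frac15Q_i$ are disjoint. All of them lie in a fixed dilate of $B$. Using \eqref{eq:three}, \eqref{eq:bounded} and \eqref{eq:key} on each $Q_i$, we get
$$
\int_0^\infty\!\!\int_B|\partial_tu|^2\,dx\,dt\lesssim\sum_i|Q_i|\lesssim r_B^n .
$$

\smallskip
\noindent{\it Step III. The Cauchy problem.} By \eqref{eq:perturb}, $\cU_\Delta(V\cU_\cL|f|)\le\cU_\Delta|f|$, and the right side is locally integrable. Since $h_s>0$, it follows that $V\cU_\cL|f|$ is locally integrable. So $Vu$ is locally integrable, and the integral defining $\cM_\cL f$ converges in distributions to $-\cL u$. Also $u=\cU_\Delta(f-Vu)$ by \eqref{eq:perturb}, whence $(\partial_t-\Delta)u=f-Vu$. Thus $u$ solves \eqref{eq:schr}, and Step II gives the required bound for $\cM_\cL f=-\cL u=\partial_tu-f$.

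Finally, let $w$ be the difference of two solutions in the stated class. Kato's inequality \cite{K} says that $\Delta|w|\ge(\sgn w)\Delta w$ whenever $w,\Delta w\in L^1_{\rm loc}(\R^n)$. As $\Delta w=\partial_tw+Vw$ for almost every $t$, it gives $(\partial_t-\Delta)|w|\le-V|w|\le0$. Apply \eqref{eq:unique} with $|w|$ in place of $w$ and with $\varphi\ge0$. We find $\langle|w(t)|,\varphi\rangle\le0$, so $w=0$.
\end{proof}

\end{document}
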